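\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\allowdisplaybreaks[1]

\title[Random point sets with rough densities]{Random Point Sets on the Sphere with Rough Densities --- Hole Radii, Facets, and Critical Exponents}
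\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauchart, Reznikov, Saff, Sloan, Wang and Womersley found the asymptotics of the expected sum of the $p$th powers of the hole radii of $N$ uniform random points on $\mathbb{S}^d$. We extend this to a law of large numbers for densities in $L^q$, with no assumption of continuity, of positivity, or on the support. The law holds for all bounded densities if and only if $p<2d/(d+1)$. The critical value of $p$ is determined for every $q\ge2$ in all dimensions, and for every $q>1$ on $\mathbb{S}^2$ and $\mathbb{S}^3$. In particular, a sample from any bounded, compactly supported density in $\mathbb{R}^d$ has a Delaunay triangulation of linear expected size. The main tool is an energy estimate for the wave equation satisfied by the mass of a ball.
\end{abstract}

\maketitle

\section{Introduction}

We study the empty caps left by independent random points $\mathbf{X}_1,\dots,\mathbf{X}_N$ on the unit sphere $\Sd\subset\R^{d+1}$, $d\ge2$. The points have law $\dd\mu=\eta\dd\sigma_d$, where $\sigma_d$ is the normalized surface measure. Each of the $f_d$ facets of their convex hull cuts off a cap
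\[
\Cp(\bu_k,\rho_k):=\{\bx\in\Sd:|\bx-\bu_k|<\rho_k\},\qquad k=1,\dots,f_d,
\]
that contains no sample point. This cap is a \emph{hole}, and $\rho_k$ is its (Euclidean) \emph{hole radius}. Put
\[
\kappa_d:=\frac{\Gamma((d+1)/2)}{d\sqrt\pi\,\Gamma(d/2)},\qquad
B_d:=\frac{2}{d+1}\,\frac{\kappa_{d^2}}{(\kappa_d)^d},\qquad
c_{d,p}:=B_d\,\frac{\Gamma(d+p/d)}{\Gamma(d)}\,(\kappa_d)^{-p/d}.
\]
For $\eta\equiv1$ and $p\ge0$, the main theorem of Brauchart et al.\ \cite[Theorem~2.2]{BRSSWW} states that
\begin{equation}\label{eq:uniform}
\E\Bigg[\sum_{k=1}^{f_d}(\rho_k)^p\Bigg]=c_{d,p}\,N^{1-p/d}\big\{1+\mathcal O(N^{-2/d})\big\}\qquad\text{as $N\to\infty$.}
\end{equation}
The case $p=0$ goes back to \cite{BMT}. The limit law of the typical scaled radius, conjectured in \cite{BRSSWW}, was established by Edelsbrunner and Nikitenko \cite{EN}, and in total variation and growing dimension by Bonnet and O'Reilly \cite{BO}. These results concern uniform points. Non-uniform inscribed polytopes have been studied for positive continuous densities; see \cite{Re,SW} and, for an area-weighted sum of squared hole radii, \cite[Proposition~2.1]{BRSSWW}.

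For a general density, a scaling argument predicts that
\begin{equation}\label{eq:law}
N^{p/d-1}\sum_{k=1}^{f_d}(\rho_k)^p\to c_{d,p}\int_{\Sd}\eta^{1-p/d}\dd\sigma_d\qquad\text{in $L^1$ as $N\to\infty$.}
\end{equation}
The corresponding law for nearest neighbor distances is known for very general densities \cite{PY03,PY09}. Holes are harder to control. A density that vanishes or degenerates leaves room for large holes, and for $d\ge3$ a configuration of $N$ points can have as many as order $N^{\lceil d/2\rceil}$ holes. Even the linearity of $\E[f_d]$ is then not obvious. For the equivalent Euclidean problem of counting Delaunay simplices, linearity was proved for uniform points in a ball by Dwyer \cite{Dw}, and in a cube in \cite{BDMS,HH}. We know of no earlier result covering all bounded densities.

We prove \eqref{eq:law} under an integrability assumption alone (Theorem~\ref{thm:main}). For $2\le q\le\infty$, it holds for every $\eta\in L^q$ when
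\begin{equation}\label{eq:range}
0\le p<\frac{2d\,(1-1/q)}{d+1-2/q},
\end{equation}
and it can fail for every larger $p$ (Corollary~\ref{cor:sharp}). Thus the critical power is $2d/(d+1)$ for bounded densities and $1$ for square integrable ones. If $\eta\in L^{3/2}$ is bounded away from zero, then all $p\ge0$ are allowed. On $\mathbb S^2$ and $\mathbb S^3$ we also find the critical power for $q<2$. For $d\ge4$ and $q<2$, our upper and lower bounds do not meet; see Conjecture~\ref{conj}.

The heart of the matter is a bound on the number of large holes. The mass of a Euclidean ball, as a function of its center and radius, solves a wave equation. A nearly empty ball can have a heavy boundary only where this solution grows abruptly, and conservation of energy limits how often that happens.

Section~\ref{sec:radii} contains the limit theorems. Upper and lower bounds for the number of large holes are stated in Section~\ref{sec:large}. All proofs are given in Section~\ref{sec:proofs}, and Section~\ref{sec:comparison} relates the results to worst-case bounds.

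\section{Hole Radii for General Densities}\label{sec:radii}

\subsection{Moments of hole radii}

Throughout, $N\ge2d+2$ and $\eta_0:=\essinf\eta$. For $1<q\le\infty$ define
\begin{equation}\label{eq:gamma}
\gamma=\gamma_d(q):=
\begin{cases}
\dfrac{d-1}{d+1-2/q}&\text{if $q\ge2$,}\\[3mm]
\dfrac{d-1}{2d-1-2(d-1)/q}&\text{if $q\le2$,}
\end{cases}
\qquad\quad p_d(q):=d\,(1-\gamma).
\end{equation}
For $q\ge2$, $p_d(q)$ is the upper limit in \eqref{eq:range}. Note that $\gamma<1$ if and only if $q>2-2/d$, and that $\gamma<q$ if and only if $q>3(d-1)/(2d-1)$.

\begin{thm}\label{thm:main}
Let $d\ge2$, $1<q\le\infty$, $p\ge0$, and let $\eta\in L^q(\sigma_d)$ be a probability density. Suppose that
\[
\text{\rm(a)}\quad p<p_d(q),\qquad\text{or}\qquad\text{\rm(b)}\quad\eta_0>0\ \text{ and }\ q>\frac{3(d-1)}{2d-1}.
\]
Then \eqref{eq:law} holds. More generally, if $\varphi$ is continuous on $\Sd\times(0,\infty)$ and $\varphi(\bu,t)/(1+t^p)$ is bounded, then
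\begin{equation}\label{eq:phi}
\frac1N\sum_{k=1}^{f_d}\varphi(\bu_k,N^{1/d}\rho_k)\to\int_{\Sd}\int_0^\infty\varphi(\bu,t)\,\Psi(\bu,t)\dd t\dd\sigma_d(\bu)\qquad\text{in $L^1$,}
\end{equation}
where
\[
\Psi(\bu,t):=B_d\,\frac{d\,(\kappa_d)^d}{\Gamma(d)}\,\eta(\bu)^{d+1}\,t^{d^2-1}e^{-\kappa_d\eta(\bu)t^d}.
\]
\end{thm}

Convergence in $L^1$ includes convergence of the expected values. So the case $\eta\equiv1$ recovers the leading term of \eqref{eq:uniform}. No rate of convergence is asserted here.

\subsubsection{The spheres $\mathbb S^2$ and $\mathbb S^3$}
In these dimensions the critical powers are
\[
p_2(q)=\frac{4(q-1)}{3q-2},\qquad
p_3(q)=\begin{cases}3(3q-4)/(5q-4)&\text{if $q\le2$,}\\ 3(q-1)/(2q-1)&\text{if $q\ge2$.}\end{cases}
\]
In particular, $\E[f_3]\sim B_3N$ for every density in $L^q$ with $q>4/3$. For each $q<4/3$ there is a density in $L^q$ for which $\E[f_3]/N\to\infty$ (Corollary~\ref{cor:sharp}).

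\subsection{Distribution of the radii and number of facets}

Take $p=0$ in Theorem~\ref{thm:main}. If $\eta\in L^q$ with $q>2-2/d$, then $f_d/N\to B_d$. Moreover, the empirical distribution of $N^{1/d}\rho_1,\dots,N^{1/d}\rho_{f_d}$ converges weakly, in probability, to the law with density $B_d^{-1}\int\Psi(\bu,t)\dd\sigma_d(\bu)$. For $\eta\equiv1$ this is the law in \cite[Conjecture~2.3]{BRSSWW}. There is also a Euclidean consequence.

\begin{cor}\label{cor:delaunay}
Let $D_N$ be the number of $d$-simplices in the Delaunay triangulation of $N$ independent points in $\R^d$ whose common density has compact support and lies in $L^q$ for some $q>2-2/d$. Then $D_N/N\to B_d$ in $L^1$.
\end{cor}

This applies to the uniform distribution on any convex body, and indeed on any bounded set of positive measure.

\section{Large Holes}\label{sec:large}

\subsection{Upper bounds}

Let $B(z,r)$ denote a closed ball in $\R^d$, and put $\W:=B(0,1)\times[1,2]$. For a Borel function $g\ge0$ on $\R^d$ define
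\begin{equation}\label{eq:I}
m(z,r):=\int_{B(z,r)}g,\qquad
I(g):=\int_{(\R^d)^{d+1}}\one_{\W}(z,r)\,e^{-2m(z,r)}\prod_{l=0}^dg(x_l)\dd x_l.
\end{equation}
In the second integral, $z$ and $r$ are the circumcenter and circumradius of $x_0,\dots,x_d$. Up to a constant factor, $I(g)$ is the expected number of Delaunay simplices with $(z,r)\in\W$ for a Poisson process of intensity $2g$. The following inequality drives all our upper bounds.

\begin{prop}\label{prop:local}
If $1<q\le\infty$ and $\gamma_d(q)<s\le d+1$, then $I(g)\le C\,\|g\|_q^s$ for all $g\ge0$, where $C$ depends only on $d$, $q$ and $s$.
\end{prop}

For $\bv\in\Sd$ and $0<R\le2$, let
\[
Z(\bv,R):=\#\{k:|\bu_k-\bv|\le R,\ R\le\rho_k\le2R\},\qquad
A(\bv,R):=R^{-d/q}\,\|\eta\one_{\Cp(\bv,3R)}\|_q .
\]

\begin{thm}\label{thm:upper}
Let $1<q\le\infty$, $\eta\in L^q$ and $\gamma_d(q)<s\le d+1$. There are constants $C,c>0$, depending only on $d,q,s$ and $\|\eta\|_q$, such that
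\begin{equation}\label{eq:Z}
\E[Z(\bv,R)]\le C\,\big(NR^dA(\bv,R)\big)^s\,e^{-c\eta_0NR^d}.
\end{equation}
If in addition $s\le q$, then
\begin{equation}\label{eq:dyadic}
\E\big[\#\{k:R\le\rho_k\le2R\}\big]\le C\,N\,(NR^d)^{s-1}\,e^{-c\eta_0NR^d}.
\end{equation}
\end{thm}

For example, a bounded density leaves at most $N^{(d-1)/(d+1)+o(1)}$ holes of radius above a fixed constant, in expectation. The exponent is the familiar one for the number of facets of a random polytope in a ball.

\subsection{Lower bounds}

Maximizing over pairs of nonnegative integers, put
\[
\gamma_d^-(q):=\max_{j_0+j_1=d-1}\ \sum_{i=0}^1\frac{j_i}{j_i+2(d-j_i)(1-1/q)}.
\]

\begin{thm}\label{thm:lower}
Let $1<q\le\infty$ and $s<\gamma_d^-(q)$. There are a density $\eta\in L^q$ and a constant $c>0$ such that
\[
\E\big[\#\{k:\rho_k\ge1/2\}\big]\ge c\,N^s\qquad\text{for all large $N$.}
\]
For $q=\infty$ one may also take $s=(d-1)/(d+1)$.
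\end{thm}

The construction is a thickened version of the classical example of points on two skew lines; see \cite{Er03}. The pair $(j_0,j_1)=(d-1,0)$ gives the value $\gamma_d(q)$ if $q\ge2$ or $d=2$. The pair $(1,1)$ does so if $d=3$ and $q\le2$.

\begin{cor}\label{cor:sharp}
Suppose that $q\ge2$ or $d\le3$. If $p\ge0$ and $p>p_d(q)$, then there is a density $\eta\in L^q$ with $N^{p/d-1}\E[\sum_k(\rho_k)^p]\to\infty$, and \eqref{eq:law} does not hold for all densities in $L^q$. Moreover, \eqref{eq:law} holds for all bounded densities if and only if $p<2d/(d+1)$.
\end{cor}

We do not decide the endpoint $p=p_d(q)$ for finite $q$, and we do not claim that the bound on $q$ in (b) is optimal. The main gap concerns $d\ge4$ and $q<2$. There $\E[f_d]$ is linear for $q>2-2/d$. By Theorem~\ref{thm:lower}, it can be superlinear for $q<2(d+1)/(d+3)$ if $d$ is odd, and for $q<2/(2-\sqrt{(d-2)/(d+2)}\,)$ if $d$ is even. We expect that these examples are the worst possible.

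\begin{conj}\label{conj}
For all $d\ge2$ and $q>1$, the law \eqref{eq:law} holds whenever $\eta\in L^q$ and $0\le p<d\,(1-\gamma_d^-(q))$.
\end{conj}

\section{Proofs}\label{sec:proofs}

We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on the fixed parameters. Almost surely, the holes are exactly the empty open caps with $d+1$ sample points on their boundary. Hence, for Borel $\phi\ge0$,
\begin{equation}\label{eq:count}
\E\Big[\sum_k\phi(\bu_k,\rho_k)\Big]=\binom N{d+1}\int\sum_{(\bu,\rho)}\phi(\bu,\rho)\big[1-\mu(\Cp(\bu,\rho))\big]^{N-d-1}\prod_{l=0}^d\dd\mu(\bx_l),
\end{equation}
where the inner sum runs over the two caps whose boundary passes through $\bx_0,\dots,\bx_d$.

\subsection{Proofs of Section~\ref{sec:radii}}

We use Theorem~\ref{thm:upper}, which is proved independently in Section~\ref{sec:proofs.large}. We also use the formula of Miles \cite{Mi} that underlies the proof of \eqref{eq:uniform}:
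\begin{equation}\label{eq:miles}
\int\sum_{(\bu,\rho)}\phi(\bu,\rho)\prod_{l=0}^d\dd\sigma_d(\bx_l)
=2d^2\kappa_{d^2}\int_{\Sd}\int_0^2\phi(\bu,\rho)\,\rho^{d^2-1}\Big(1-\frac{\rho^2}4\Big)^{d^2/2-1}\dd\rho\dd\sigma_d(\bu).
\end{equation}
The localization at Lebesgue points follows the pattern of \cite{PY03}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\int_0^\infty t^p\Psi(\bu,t)\dd t=c_{d,p}\,\eta(\bu)^{1-p/d}$, which is integrable under either hypothesis. So it suffices to prove \eqref{eq:phi}. In both cases we can fix $s_1$ with $\max(1,\gamma)<s_1<\min(q,d+1)$.

{\bf Extreme radii.} Put $t_k=N^{1/d}\rho_k$. Apply \eqref{eq:dyadic} with $R=tN^{-1/d}$ and $t$ dyadic. For $t\le1$ take $s=s_1$. For $t>1$ take $s\in(\gamma,1-p/d)$ in case (a), and $s=s_1$ in case (b). The resulting series $\sum_t(1+t^p)\,t^{d(s-1)}e^{-c\eta_0t^d}$ converges. Therefore
\[
\lim_{L\to\infty}\ \sup_N\ \frac1N\,\E\Big[\sum_{k:\,t_k\notin[1/L,L]}(1+t_k^p)\Big]=0 ,
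\]
and we may assume that $\varphi\ge0$ is supported in $\Sd\times[1/L,L]$ for some $L>1$.

{\bf Expected value.} Let $\delta=N^{-1/d}/L$ and
\[
\xi_N(\bv):=\frac1{N\sigma_d(\Cp(\bv,\delta))}\sum_{k:\,|\bu_k-\bv|<\delta}\varphi(\bu_k,t_k).
\]
The left side of \eqref{eq:phi} equals $S_N:=\int\xi_N\dd\sigma_d$. The variable $\xi_N(\bv)$ is determined by the sample points in $\Omega_N(\bv):=\Cp(\bv,2LN^{-1/d})$. It is dominated by a constant times a sum of boundedly many terms $Z(\bv,R)$ with $R\asymp N^{-1/d}$. Since $\|A(\cdot,R)\|_q\lesssim\|\eta\|_q$, the estimate \eqref{eq:Z} shows that the functions $\bv\mapsto\E[\xi_N(\bv)]$ are bounded in $L^{q/s_1}(\sigma_d)$. They are therefore uniformly integrable.

Let $\bv$ be a Lebesgue point of $\eta$, so that $\int_{\Omega_N(\bv)}|\eta-\eta(\bv)|\dd\sigma_d=o(1/N)$. Write $\E[\xi_N(\bv)]$ by means of \eqref{eq:count}. All $\bx_l$ lie in $\Omega_N(\bv)$, so replacing $\prod_l\eta(\bx_l)$ by $\eta(\bv)^{d+1}$ costs $o(1)$. Also $N\mu(\Cp(\bu,tN^{-1/d}))=\kappa_d\eta(\bv)t^d+o(1)$, uniformly over the caps involved. Now \eqref{eq:miles} gives
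\[
\E[\xi_N(\bv)]\to\frac{2d^2\kappa_{d^2}}{(d+1)!}\,\eta(\bv)^{d+1}\int_0^\infty\varphi(\bv,t)\,t^{d^2-1}e^{-\kappa_d\eta(\bv)t^d}\dd t=\int_0^\infty\varphi(\bv,t)\Psi(\bv,t)\dd t.
\]
By uniform integrability, $\E[S_N]$ tends to the right side of \eqref{eq:phi}.

{\bf Concentration.} Let $S_{N,M}:=\int\min(\xi_N,M)\dd\sigma_d$. Moving one sample point changes $\xi_N$ only on a set of measure $\mathcal O(1/N)$. The Efron--Stein inequality thus gives $\operatorname{Var}(S_{N,M})\lesssim M^2/N$.

At a Lebesgue point $\bv$, the number $Y$ of sample points in $\Omega_N(\bv)$ is binomial with mean bounded in $N$, and $\xi_N(\bv)\lesssim Y^{d+1}$. Hence $\sup_N\E[\xi_N(\bv)^2]<\infty$, and so $\sup_N\E[(\xi_N(\bv)-M)_+]\to0$ as $M\to\infty$. Together with the uniform integrability above, this yields $\sup_N\E[S_N-S_{N,M}]\to0$ as $M\to\infty$. Therefore $\E|S_N-\E S_N|\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delaunay}]
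Lift the points to $\Sd$ by inverse stereographic projection. The lifted density lies in $L^q$ and vanishes near the pole. The Delaunay simplices correspond to the holes that do not contain the pole. The other holes have radii bounded below, so their expected number is $o(N)$ by \eqref{eq:dyadic}. Now apply Theorem~\ref{thm:main} with $p=0$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:large}}\label{sec:proofs.large}

Only the values of $g$ on $B(0,3)$ enter \eqref{eq:I}. In the six lemmas below, $g\ge0$ is a bounded Borel function vanishing outside $B(0,3)$. We put $H:=\log(2+\|g\|_\infty)$ and let $\Pi$ be a Poisson process of intensity $g$. By Jensen's inequality, $\E[\log(2+\#\Pi)]\lesssim H$.

Let $\nu=\nu_{z,r}$ be $g$ times the surface measure on $\partial B(z,r)$, and let $\lambda=\lambda(z,r)$ be its total mass. The operators $\nabla$ and $\Delta$ act on $z$, and $\Box:=\partial_r^2-\Delta$. The function $m$ is locally Lipschitz, and almost everywhere
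\begin{equation}\label{eq:Q}
m_r=\lambda,\qquad\nabla m=\int\frac{x-z}r\dd\nu(x),\qquad
Q:=\lambda^2-|\nabla m|^2=\iint\frac{|x-y|^2}{2r^2}\dd\nu(x)\dd\nu(y).
\end{equation}
For smooth $g$ of any sign, the divergence theorem gives the Darboux equation
\begin{equation}\label{eq:darboux}
\Box m=\frac{d-1}r\,m_r .
\end{equation}
Let $\beta$ be the measure $e^{-m}Q\dd z\dd r$ on $\W$. For a Borel set $E$ put $g_E:=g\one_E$, and define $\nu_E$ and $\lambda_E$ from $g_E$. Set
\[
n_E:=\|g_E\|_1,\qquad y_E:=1+\|g_E\|_2^{1/d}.
\]

Write $V$ and $\ell$ for the volume and the diameter of the simplex with vertices $x_0,\dots,x_d$. The Blaschke--Petkantschin formula for spheres (\cite{Mi}, \cite[Theorem~7.3.1]{ScWe}) reads
\begin{equation}\label{eq:BP}
\prod_{l=0}^dg(x_l)\dd x_l=d!\,r^{-d}\,V\prod_{l=0}^d\dd\nu_{z,r}(x_l)\,\dd z\dd r .
\end{equation}
By the Mecke formula \cite[Section~3.2]{ScWe}, integration against $e^{-m(z,r)}\prod_lg(x_l)\dd x_l$ gives the expected value of a sum over the ordered Delaunay simplices of $\Pi$.

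We begin with two geometric lemmas.

\begin{lem}\label{lem:shell}
Let $\mathcal B\subset B(0,2)\times[1,2]$ be compact and nonempty, and put $G(x):=\max_{(z,r)\in\mathcal B}(r^2-|x-z|^2)$. If $0\le a<a+t\le15/16$, then the set $\{a\le G\le a+t\}$ has volume $\lesssim t$.
\end{lem}

\begin{proof}
The set is contained in $B(0,4)$. For $x$ in the set, a maximizing center $z$ satisfies $|z-x|\ge1/4$. Hence $(z-x)\cdot e\ge c:=1/(4\sqrt d)$ for one of the $2d$ signed coordinate vectors $e$; we then say that $x$ has type $e$. For $t/c<\tau\le c$,
\[
G(x+\tau e)\ge G(x)+2c\tau-\tau^2>a+t.
\]
So in any segment of length $c$ parallel to $e$, the points of type $e$ form a set of diameter at most $t/c$. Fubini's theorem finishes the proof.
\end{proof}

\begin{lem}\label{lem:volume}
We have $\displaystyle\int_\W e^{-m}\int V^2\ell^{-2}\prod_{l=0}^d\dd\nu(x_l)\,\dd z\dd r\lesssim H$.
\end{lem}

\begin{proof}
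By \eqref{eq:BP}, the left side is $\lesssim\E[\sum V/\ell^2]$, where the sum runs over the Delaunay simplices of $\Pi$ with $(z,r)\in\W$. Form $G$ from the circumballs of these simplices.

Let $x=\sum b_ix_i$ be a point of one of them, with barycentric coordinates $b_i$. The maximum defining $G(x)$ is attained at the circumball of that simplex. Indeed, the difference of two of the competing functions is affine in $x$, and no open circumball contains a vertex. Thus
\[
G(x)=r^2-|x-z|^2=\sum_{i<j}b_ib_j|x_i-x_j|^2\in[0,\ell^2/2].
\]
The simplices have disjoint interiors. By Lemma~\ref{lem:shell}, those with $\ell\le t$ have total volume $\lesssim t^2$ (for $t\ge1$ this is trivial). Hence each dyadic range of $\ell\le4$ contributes $\mathcal O(1)$ to the sum.

Each simplex lies within distance $\ell^2$ of a tangent hyperplane to its circumsphere. So $V\lesssim\ell^{d+1}$ and $V/\ell^2\lesssim\ell$. Consequently, the simplices with $\ell\le(2+\#\Pi)^{-d-1}$ contribute $\mathcal O(1)$ altogether. The whole sum is therefore $\lesssim\log(2+\#\Pi)$.
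\end{proof}

The next lemma is the key step. It bounds approximate solutions of the wave equation in $L^2(\beta)$, however concentrated $\beta$ may be.

\begin{lem}\label{lem:trace}
We have $\beta(\W)\lesssim1$. Let $u\in C_c^\infty(\R^d\times(1/4,4))$ be real, let $v=u_r$, and suppose that for some $J\ge1$ and $a>0$,
\[
\|v\|_2\le a,\qquad\|\Box u\|_2\le a,\qquad\|v_r\|_2\le Ja,\qquad\|\Box v\|_2\le Ja,
\]
with norms taken in $L^2(\mathrm{d} z\dd r)$. Then $\int_\W v^2\dd\beta\lesssim HJa^2$.
\end{lem}

\begin{proof}
{\bf An identity.} Let $\varphi\in C_c^\infty(\R^d\times(0,\infty))$. Integration by parts and \eqref{eq:darboux} give
\[
\int\varphi\,e^{-m}Q\dd z\dd r=\int e^{-m}\Big(\varphi_r\lambda-\nabla\varphi\cdot\nabla m+\frac{d-1}r\,\varphi\lambda\Big)\dd z\dd r
\]
for smooth $g$, and then for bounded $g$ by mollification. Let $T(z):=\dist(z,\Pi)$. For fixed $z$, the point $x\in\Pi$ nearest to $z$ has the (defective) law $e^{-m(z,r)}\dd\nu_{z,r}(x)\dd r$, and $\nabla T(z)=(z-x)/r$. Put $\Phi(z):=\varphi(z,T(z))$, with $\Phi=0$ if $\Pi$ is empty. Using \eqref{eq:Q} and $|\nabla T|=1$, we obtain
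\begin{equation}\label{eq:identity}
\int\varphi\,e^{-m}Q\dd z\dd r=\E\int\Big(\nabla\Phi\cdot\nabla T+(d-1)\frac\Phi T\Big)\dd z .
\end{equation}
Taking for $\varphi$ a fixed nonnegative cutoff equal to $1$ on $\W$ shows that $\beta(\W)\lesssim1$.

Now take $\varphi=v^2$. Then $\Phi=w^2$, where $w(z):=v(z,T(z))$ is Lipschitz, has compact support, and vanishes near $\Pi$. We have
\[
\int\frac{w^2}T\dd z\le4\int\sup_rv^2\dd z\le8\|v\|_2\|v_r\|_2\le8Ja^2.
\]
Since $Q\ge0$, it remains to show that, for $n=\#\Pi\ge1$,
\begin{equation}\label{eq:goal}
\int\nabla(w^2)\cdot\nabla T\dd z\lesssim Ja^2(1+\log n).
\end{equation}

{\bf Energy estimates.} Let $S$ be a $1$-Lipschitz function on $\R^d$. Integrate the usual energy identity $2u_r\Box u=\partial_r(u_r^2+|\nabla u|^2)-2\operatorname{div}(u_r\nabla u)$ over $\{r<S(z)\}$. This gives
\begin{equation}\label{eq:energy}
\int\Big\{\big|\nabla[u(z,S(z))]\big|^2+u_r(z,S(z))^2\,(1-|\nabla S|^2)\Big\}\dd z\le2\|u_r\|_2\|\Box u\|_2 .
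\end{equation}
The same inequality holds with $v$ in place of $u$. For $S=T$ it yields $\|\nabla w\|_2^2\le2J^2a^2$.

Suppose that $|S-T|\le h:=J^{-1}\log n$ everywhere. Then
\[
w(z)^2\le v(z,S(z))^2+2\int_{-h}^h|vv_r|(z,S(z)+\tau)\dd\tau .
\]
Multiply by $1-|\nabla S|^2$ and integrate in $z$. Use the Cauchy--Schwarz inequality and \eqref{eq:energy}, for both $u$ and $v$, on each translate $S+\tau$. The result is
\begin{equation}\label{eq:shift}
\int w^2\,(1-|\nabla S|^2)\dd z\le2a^2+8hJa^2\lesssim a^2(1+\log n).
\end{equation}

{\bf Smoothing the distance.} Consider the soft minimum
\[
\widetilde T(z):=-\frac1J\log\sum_{x\in\Pi}e^{-J|z-x|}.
\]
It is $1$-Lipschitz and smooth outside $\Pi$, and $T-h\le\widetilde T\le T$. Let $\omega_x$ be the probability weights proportional to $e^{-J|z-x|}$. Differentiation gives
\[
-\Delta\widetilde T=J(1-|\nabla\widetilde T|^2)-\sum_{x\in\Pi}\omega_x\frac{d-1}{|z-x|}\le J(1-|\nabla\widetilde T|^2).
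\]
For $S=(T+\widetilde T)/2$, the parallelogram law gives $|\nabla T-\nabla\widetilde T|^2\le4(1-|\nabla S|^2)$. Hence
\begin{align*}
\int\nabla(w^2)\cdot\nabla T&=2\int w\,\nabla w\cdot\nabla(T-\widetilde T)-\int w^2\Delta\widetilde T\\
&\le4\|\nabla w\|_2\Big(\int w^2(1-|\nabla S|^2)\Big)^{1/2}+J\int w^2(1-|\nabla\widetilde T|^2).
\end{align*}
Applying \eqref{eq:shift} to $S$ and to $\widetilde T$ proves \eqref{eq:goal}.
\end{proof}

\begin{lem}\label{lem:section}
For every Borel set $E$,
\[
\int_\W\Big(\frac{\lambda_E}{1+m}\Big)^{d-1}\dd\beta\lesssim H^3\,y_E^{2(d-1)}.
\]
\end{lem}

\begin{proof}
Fix $K\ge4d$, and let $D$ be the averaged $d$th backward difference
\[
(DF)(z,r):=K\int_0^{1/K}\sum_{j=0}^d(-1)^j\binom dj\,F(z,r-j\tau)\dd\tau .
\]
Since $\lambda_E\ge0$ and $\int_0^r\lambda_E(z,t)\dd t\le m(z,r)$, we have
\begin{equation}\label{eq:difference}
\lambda_E\le2^dKm+|D\lambda_E|\qquad\text{on $\W$.}
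\end{equation}

Write $g_E=\sum_J\psi_J$ over $J=1,2,4,\dots$, where $\widehat{\psi_J}$ is the restriction of $\widehat{g_E}$ to $\{J\le1+|\xi|<2J\}$. Put $m_J(z,r):=\int_{B(z,r)}\psi_J$. The standard decay estimate \cite[Chapter~VIII]{St} is
\[
\big|\partial_r^k\widehat{\one_{B(0,r)}}(\xi)\big|\le C_k(1+|\xi|)^{k-(d+1)/2},\qquad1/4\le r\le4,\quad k\ge0.
\]
By Plancherel's theorem, for such $r$, every derivative of $m_J$ of order $k$ in $(z,r)$ has $L^2(\mathrm{d} z)$-norm $\lesssim J^{k-(d+1)/2}\|g_E\|_2$. By \eqref{eq:darboux}, the derivatives of $\Box m_J$ of order $k$ obey the same bound with $k+1$ in place of $k$. For $1/2\le r\le3$, applying $D$ multiplies all these bounds by $\mathcal O(\min(1,J/K)^d)$.

Let $\chi$ be a fixed cutoff that is supported in $B(0,2)\times[1/2,3]$ and equals $1$ near $\W$. Then $u=\chi\,Dm_J$ satisfies the hypotheses of Lemma~\ref{lem:trace} with
\[
a=C\min(1,J/K)^d\,J^{-(d-1)/2}\,\|g_E\|_2 .
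\]
Therefore
\begin{equation}\label{eq:piece}
\|D\partial_rm_J\|_{L^2(\beta)}\lesssim H^{1/2}\min(1,J/K)^d\,J^{1-d/2}\,\|g_E\|_2 .
\end{equation}
Put $M=2+\|g\|_\infty$. The density of $\beta$ is at most $\lambda^2\lesssim M^2$, so the left side of \eqref{eq:piece} is also $\lesssim MJ^{-(d-1)/2}\|g_E\|_2$. We use this bound for $J>KM^2$, and \eqref{eq:piece} otherwise. The terms with $J\le K$ and those with $J>KM^2$ form geometric series, and there are $\mathcal O(H)$ other terms. Since $d\ge2$,
\[
\|D\lambda_E\|_{L^2(\beta)}\lesssim H^{3/2}K^{1-d/2}\,\|g_E\|_2 .
\]
By \eqref{eq:difference} and Chebyshev's inequality,
\[
\beta\Big\{\frac{\lambda_E}{1+m}>(2^d+1)K\Big\}\le\beta\{|D\lambda_E|>K\}\lesssim H^3\,\|g_E\|_2^2\,K^{-d}.
\]
This holds for all $K\ge4d$, and $\beta(\W)\lesssim1$. So the moment of order $d-1$ is $\lesssim1+(H^3\|g_E\|_2^2)^{(d-1)/d}$.
\end{proof}

For Borel sets $E_0,\dots,E_d$, let $I(E_0,\dots,E_d)$ be the part of the integral $I(g)$ in which $x_l\in E_l$ for all $l$.

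\begin{lem}\label{lem:two}
With the empty product equal to $1$,
\begin{align}
I(E_0,\dots,E_d)&\lesssim H^2\max_{1\le i\le d}\ \prod_{l\ne0,i}y_{E_l},\label{eq:L2}\\
I(E_0,\dots,E_d)&\lesssim(n_{E_{d-2}}+n_{E_{d-1}})\prod_{l=0}^{d-3}n_{E_l}.\label{eq:L1}
\end{align}
\end{lem}

\begin{proof}
Apply \eqref{eq:BP}, write $V=(V/\ell)\,\ell$, and use the Cauchy--Schwarz inequality and Lemma~\ref{lem:volume}. Since $\ell^2\le4\sum_{i\ge1}|x_i-x_0|^2$, formula \eqref{eq:Q} gives
\[
I(E_0,\dots,E_d)^2\lesssim H\int_\W e^{-2m}\int\ell^2\prod_{l=0}^d\dd\nu_{E_l}(x_l)\dd z\dd r
\lesssim H\sum_{i=1}^d\int_\W e^{-m}\prod_{l\ne0,i}\lambda_{E_l}\dd\beta .
\]
The last product has $d-1$ factors, and $e^{-m}\lesssim(1+m)^{-(d-1)}$. H\"older's inequality and Lemma~\ref{lem:section} now give \eqref{eq:L2}.

Next, $I(E_0,\dots,E_d)$ is at most the expected number of ordered Delaunay simplices of $\Pi$ with $x_l\in E_l$. Fix $x_0,\dots,x_{d-3}\in\Pi$. We claim that the number of completions $(x_{d-2},x_{d-1},x_d)$ is at most $12$ times the number of other points of $\Pi$ in $E_{d-2}\cup E_{d-1}$. This is clear if $\#\Pi\le d+1$.

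Otherwise, after lifting to the sphere, the Delaunay simplices are facets of a simplicial $(d+1)$-polytope. If $x_0,\dots,x_{d-3}$ span a face, its link is a triangulated $2$-sphere. (For $d=2$ the link is the whole boundary.) The subgraph of the link induced on $E_{d-2}\cup E_{d-1}$ is planar, so it has at most three times as many edges as vertices. Each edge has two orientations and lies in two triangles. This proves the claim, and the Mecke formula yields \eqref{eq:L1}.
\end{proof}

For $q>2$ we need to know that little mass lies in balls of small mass. The midpoint net used below adapts Dudley's method of approximating convex bodies \cite{Du}.

\begin{lem}\label{lem:cover}
Let $\Lambda\ge2+\|g\|_q$ and $L\ge1$. Put $P:=\{z\in B(0,2):m(z,1)\le L\}$ and $U:=P+B(0,1)$. Then $n_U\lesssim L\,\Lambda^{(d-1)/(d+1-2/q)}$.
\end{lem}

\begin{proof}
The set $P$ is compact, and we may assume that it is nonempty. Put $G(x)=1-\dist(x,P)^2$, so that $U=\{G\ge0\}$. We claim that, for $0<t\le1$, the set $\{t\le G\le2t\}$ is covered by $\mathcal O(t^{-(d-1)/2})$ unit balls centered in $P$.

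To each $x$ in this set attach a nearest point $z\in P$ and the midpoint $y=(x+z)/2$. For two such triples,
\[
\big(|x-z'|^2-|x-z|^2\big)+\big(|x'-z|^2-|x'-z'|^2\big)=2(x-x')\cdot(z-z')\le2|y-y'|^2 .
\]
Both brackets on the left are nonnegative. So $|y-y'|^2\le t/2$ implies $x\in B(z',1)$. A maximal $\sqrt{t/2}$-separated set of midpoints therefore provides a cover.

It remains to count these midpoints, and we may assume that $t$ is small. We have $\dist(y,P)=|x-z|/2=1/2+\mathcal O(t)$. Hence the disjoint open balls of radius $\frac12\sqrt{t/2}$ around them lie in $\{|G-3/4|\le C\sqrt t\}$. This set has volume $\lesssim\sqrt t$ by Lemma~\ref{lem:shell}, and the claim follows.

Now let $0<h\le1$. Sum the claim over $t=h,2h,4h,\dots$ up to $1$. On $\{0\le G\le h\}$, which has volume $\lesssim h$, use H\"older's inequality. We get
\[
n_U\lesssim L\,h^{-(d-1)/2}+\Lambda\,h^{1-1/q}.
\]
Take $h=\Lambda^{-2/(d+1-2/q)}$.
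\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We may assume that $g\in L^q$ vanishes outside $B(0,3)$. The trivial bound $I(g)\le\|g\|_1^{d+1}$ settles the case $\|g\|_q\le1$. So it suffices to prove that
\begin{equation}\label{eq:polylog}
I(g)\lesssim\Lambda^\gamma(\log\Lambda)^C,\qquad\Lambda:=2+\|g\|_q .
\end{equation}
If $q<\infty$, put $M=\Lambda^{(q+d)/(q-1)}$. The set $\{g>M\}$ has mass at most $\Lambda^qM^{1-q}=\Lambda^{-d}$, so tuples with a vertex in it contribute $\mathcal O(1)$ to $I(g)$. Setting $g$ equal to zero on this set only increases $e^{-2m}$. Keeping $\Lambda$ fixed, we may thus assume in all cases that $g$ is bounded and $H\lesssim\log\Lambda$.

{\bf Case $q\ge2$.} Take $L=1+(d+1)\log\Lambda$ in Lemma~\ref{lem:cover}. Tuples with $m(z,r)>L$ contribute at most $e^{-2L}\|g\|_1^{d+1}\lesssim1$. If $(z,r)\in\W$ and $m(z,r)\le L$, then $B(z,r)$ is a union of unit balls centered in $P$, so it lies in $U$. By \eqref{eq:L2},
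\[
I(g)\lesssim1+I(U,\dots,U)\lesssim H^2\big(1+\|g_U\|_2^{(d-1)/d}\big).
\]
Put $\theta=(1-2/q)/(2-2/q)$. H\"older's inequality and Lemma~\ref{lem:cover} give
\[
\|g_U\|_2\le n_U^\theta\,\Lambda^{1-\theta}\lesssim L\,\Lambda^{d/(d+1-2/q)},
\]
and \eqref{eq:polylog} follows.

{\bf Case $q<2$.} Partition $\R^d$ into the $\mathcal O(\log\Lambda)$ sets $E^0=\{g\le1\}$ and $E^k=\{2^{k-1}<g\le2^k\}$, $k\ge1$. Then
\[
n_{E^k}\lesssim\bar n_k:=\Lambda^q2^{-k(q-1)},\qquad y_{E^k}\lesssim\bar y_k:=\big(\Lambda^q2^{k(2-q)}\big)^{1/(2d)}.
\]
By symmetry, it suffices to bound $I(E^{k_0},\dots,E^{k_d})$ for $k_0\ge k_1\ge\dots\ge k_d$. Then $\bar n_{k_l}$ is nondecreasing in $l$ and $\bar y_{k_l}$ is nonincreasing. So Lemma~\ref{lem:two} gives, for any $\theta\in[0,1]$,
\[
I(E^{k_0},\dots,E^{k_d})\lesssim H^2\min\Big\{\prod_{l=1}^{d-1}\bar n_{k_l},\ \prod_{l=1}^{d-1}\bar y_{k_l}\Big\}\le H^2\prod_{l=1}^{d-1}\bar n_{k_l}^{\,\theta}\,\bar y_{k_l}^{\,1-\theta}.
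\]
Choose $\theta=(2-q)/(2d(q-1)+2-q)$. The powers of $2^k$ cancel, and
\[
\bar n_k^{\,\theta}\,\bar y_k^{\,1-\theta}=\Lambda^{q/((2d-1)q-2(d-1))}=\Lambda^{\gamma/(d-1)}\qquad\text{for every $k$.}
\]
Summing over $k_0,\dots,k_d$ proves \eqref{eq:polylog}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By H\"older's inequality, there is $\rho_0\in(3/2,2)$, depending only on $d,q$ and $\|\eta\|_q$, such that every cap of radius $\rho_0$ has $\mu$-measure at least $1/2$. By \eqref{eq:count}, the expected number of holes with $\rho_k>\rho_0$ is $\lesssim N^{d+1}2^{-N}$. Such holes count in $Z(\bv,R)$ only if $R>3/4$, and then $A(\bv,R)\gtrsim1$. Since $\eta_0\le1$, they satisfy \eqref{eq:Z} when $c$ is small.

The remaining caps counted in $Z(\bv,R)$ lie in $\Cp(\bv,3R)$, and each such cap $\mathcal C$ satisfies
\[
[1-\mu(\mathcal C)]^{N-d-1}\le e^{-N\mu(\mathcal C)/2}\le e^{-c\eta_0NR^d}\,e^{-N\mu(\mathcal C)/4}.
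\]
Divide these caps into boundedly many groups, each with its own stereographic projection, as follows. If $R\le1/2$, use one group and project from $-\bv$. Otherwise, group the caps by the position of their centers in a fixed fine partition of $\Sd$, and project from the antipode of one center of the group. In either case, the caps of a group lie in a closed cap $\mathcal C^*$ whose distance from the pole is bounded below.

Follow the projection by the dilation with factor $1/R$. The caps of the group become balls whose parameters $(z,r)$ lie in a fixed compact subset of $\R^d\times(0,\infty)$. The Jacobian of the map is comparable to $R^{-d}$ on $\mathcal C^*$. Let $g$ be the density of the image of the measure $\frac N8\mu$ restricted to $\mathcal C^*\cap\Cp(\bv,3R)$. Then $\|g\|_q\lesssim NR^dA(\bv,R)$, and $e^{-N\mu(\mathcal C)/4}=e^{-2m(z,r)}$.

The compact parameter set is covered by a fixed finite family of images of $\W$ under similarities of $\R^d$. Applying Proposition~\ref{prop:local} to each of them in \eqref{eq:count} gives \eqref{eq:Z}.

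Finally, $\#\{k:R\le\rho_k\le2R\}\lesssim R^{-d}\int Z(\bv,R)\dd\sigma_d(\bv)$. For $s\le q$ we have $\int A(\bv,R)^s\dd\sigma_d(\bv)\lesssim\|\eta\|_q^s$. This proves \eqref{eq:dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $j_0+j_1=d-1$. Write points of $\R^{d+1}=\R^{j_0+1}\times\R^{j_1+1}$ as $\bx=(x^0,x^1)$, and fix unit vectors $e_i\in\R^{j_i+1}$. For $i=0,1$ define the disjoint sets
\[
\Omega_i:=\big\{\bx\in\Sd:0<|x^{1-i}|<\tfrac12,\ \ \angle(x^i,e_i)<\tfrac\pi8,\ \ \angle(x^{1-i},-e_{1-i})<\tfrac\pi8\big\}.
\]
Let $0\le\vartheta<1/q$, or let $\vartheta=0$ if $q=\infty$. Take $\eta$ proportional to $|x^{1-i}|^{-\vartheta(d-j_i)}$ on $\Omega_i$, and zero elsewhere. On $\Omega_i$ we may use the coordinates $x^i/|x^i|\in\mathbb S^{j_i}$ and $x^{1-i}\in\R^{d-j_i}$, in which $\sigma_d$ is comparable to the product measure. Hence $\eta\in L^q$. Put
\[
b_i:=(d-j_i)(1-\vartheta),\qquad h_i:=N^{-1/(b_i+j_i/2)},\qquad\Omega_i':=\{\bx\in\Omega_i:|x^{1-i}|<h_i\}.
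\]
Then $\mu(\Omega_i')\asymp h_i^{b_i}$.

Let $\bx\in\Omega_0'$ and $\by\in\Omega_1'$, and put $u_0=x^0/|x^0|$ and $u_1=y^1/|y^1|$. For large $N$, the linear system
\[
a_0|x^0|+a_1\,u_1\cdot x^1=1,\qquad a_0\,u_0\cdot y^0+a_1|y^1|=1
\]
has a solution with $a_i=1+\mathcal O(h_i)$. Both $\bx$ and $\by$ lie on the boundary of the half-space
\[
\mathcal H:=\{\bw:a_0\,u_0\cdot w^0+a_1\,u_1\cdot w^1\ge1\}.
\]
If $\bw\in\Omega_0\cap\mathcal H$, then $u_1\cdot w^1\le-|w^1|/\sqrt2$, and therefore
\[
a_0(1-u_0\cdot w^0)+a_1|w^1|/\sqrt2\le a_0-1\lesssim h_0 .
\]
It follows that $|w^1|\lesssim h_0$ and $|w^0-u_0|\lesssim h_0^{1/2}$. Thus $\mu(\Omega_0\cap\mathcal H)\lesssim h_0^{b_0+j_0/2}=1/N$, and the same bound holds for $\Omega_1$.

Given that two sample points equal $\bx$ and $\by$, the others therefore all avoid $\mathcal H$ with probability bounded below. In that event $[\bx,\by]$ is an edge of the convex hull, and its length is at least $1$ for large $N$. Every facet containing this edge has hole radius at least $1/2$, and a facet has $\binom{d+1}2$ edges. Hence
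\[
\E\big[\#\{k:\rho_k\ge1/2\}\big]\gtrsim\prod_{i=0}^1Nh_i^{b_i}=\prod_{i=0}^1N^{j_i/(j_i+2b_i)}.
\]
For $q<\infty$, choose the best pair $(j_0,j_1)$ and take $\vartheta$ close to $1/q$. For $q=\infty$, take $\vartheta=0$; the best pair is then $(d-1,0)$, with exponent $(d-1)/(d+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
If $p>p_d(q)$, then $1-p/d<\gamma_d(q)\le\gamma_d^-(q)$. Apply Theorem~\ref{thm:lower} with $1-p/d<s<\gamma_d(q)$. The holes of radius at least $1/2$ alone make $N^{p/d-1}\E[\sum_k(\rho_k)^p]$ tend to infinity, which rules out convergence in $L^1$.

It remains to treat $q=\infty$ and $p=2d/(d+1)$. For the bounded density of Theorem~\ref{thm:lower}, these holes contribute at least a positive constant. By \eqref{eq:phi} for compactly supported $\varphi$, which holds by case (a) with exponent $0$, the smaller holes contribute at least $c_{d,p}\int\eta^{1-p/d}\dd\sigma_d-o(1)$. So \eqref{eq:law} fails.
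\end{proof}

\section{Comparison with deterministic point sets}\label{sec:comparison}

The spread of a finite set is the ratio of its diameter to its least pairwise distance. Erickson \cite{Er05} proved that a set of spread $\Delta$ in $\R^3$ has $\mathcal O(\Delta^3)$ Delaunay simplices, and conjectured the bound $\mathcal O(\Delta^d)$ in $\R^d$. This would give linear size for sets that are as well separated as a grid. Corollary~\ref{cor:delaunay} is a random counterpart in every dimension, with an integrability condition on the density in place of separation. It does not follow from such bounds, since even uniform random points have spread of order $N^{2/d}$ (see \cite[Section~3]{BRSSWW}). Nor does it imply the deterministic conjecture.

\end{document}
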